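\documentclass{article}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Perfect graphs with no odd prism and no even pair}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\bf Abstract.} Maffray and Trotignon proved that graphs with no
odd hole, no antihole of length at least $5$ and no prism are perfectly
contractile. Everett and Reed conjectured that, among prisms, only the
odd ones need to be excluded. We disprove this conjecture with a graph
on $24$ vertices that has no even pair at all. In fact no even prism can
be dropped from the theorem: for every even prism $K$ we construct a
graph with no odd hole, no antihole of length at least $5$ and no prism
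other than $K$, such that neither the graph nor its complement has an
even pair. We also show that recognizing perfectly contractile graphs is
coNP-hard. The same method refutes two other conjectures on even pairs,
one of Hougardy and one of Maffray and Thomas.
\end{quote}

\section{Introduction}

Throughout, a graph \emph{contains} another if it has it as an induced
subgraph. A \emph{hole} is an induced cycle of length at least $4$, and
its complement is an \emph{antihole}. By the Strong Perfect Graph
Theorem \cite{CRST}, the perfect graphs are the \emph{Berge} graphs,
those with no odd hole and no odd antihole.

Two non-adjacent vertices form an \emph{even pair} if no chordless path
of odd length joins them. To \emph{contract} the pair is to replace it by
one vertex whose neighbourhood is the union of the two neighbourhoods.
This preserves perfection and the chromatic number \cite{FU}. Following
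Bertschi \cite{Ber}, a graph is \emph{even-contractile} if successive
contractions of even pairs can turn it into a clique, and
\emph{perfectly contractile} if all its induced subgraphs are
even-contractile. Meyniel \cite{Mey} introduced two larger classes. A
graph is \emph{strict quasi-parity} if each of its induced subgraphs is a
clique or has an even pair. It is \emph{quasi-parity} if each induced
subgraph on at least two vertices has an even pair, or has one in its
complement.

A \emph{prism} is formed by two disjoint triangles and three disjoint
paths linking them, with no further edge. It is \emph{odd}
(resp.~\emph{even}) if the three paths have odd (resp.~even) length. A
prism that is neither contains an odd hole. Let ${\cal A}'$ be the class
of graphs containing no odd hole, no antihole of length at least $5$ and
no odd prism, and let ${\cal A}$ consist of the members of ${\cal A}'$
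that contain no prism. Every perfectly contractile graph is in
${\cal A}'$ \cite{LMR}, and Everett and Reed proposed the converse.

\begin{conjecture}[Everett and Reed, see \cite{survey}]\label{conj:er}
Every graph in ${\cal A}'$ is perfectly contractile.
\end{conjecture}

The main result in this direction is the following.

\begin{theorem}[Maffray and Trotignon \cite{MT}]\label{thm:mt}
Every graph in ${\cal A}$ is perfectly contractile.
\end{theorem}

The conjecture also holds for planar, claw-free and bull-free graphs (see
\cite{survey}). Later work aimed at the weaker assertion that every graph
in ${\cal A}'$ is a clique or has an even pair. Maffray \cite{Maf} proved
it for graphs with no hole of length $4$, and Chudnovsky, Maffray,
Seymour and Spirkl \cite{CMSS} extended his result. Abrishami, Chudnovsky
and Tang \cite{ACT} proved it for graphs with no balanced skew partition.
We show that even this weaker assertion is false, and that any single
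even prism is enough to make it fail.

\begin{theorem}\label{thm:main}
For every even prism $K$ there is a graph $G\in{\cal A}'$, not a clique,
such that every prism contained in $G$ is isomorphic to $K$, and neither
$G$ nor $\overline{G}$ has an even pair.
\end{theorem}

Thus graphs in ${\cal A}'$ need not even be quasi-parity. Moreover,
Theorem~\ref{thm:mt} is optimal in the following sense.

\begin{corollary}
Let ${\cal P}$ be a set of prisms, and let ${\cal A}({\cal P})$ be the
class of graphs containing no odd hole, no antihole of length at least
$5$ and no member of ${\cal P}$. All graphs in ${\cal A}({\cal P})$ are
perfectly contractile if and only if ${\cal A}({\cal P})={\cal A}$.
\end{corollary}
\emph{Proof.} One direction is Theorem~\ref{thm:mt}. If
${\cal A}({\cal P})\neq{\cal A}$, then some prism $K$ belongs to
${\cal A}({\cal P})$. If $K$ is odd, it is not perfectly contractile
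\cite{LMR}. If $K$ is even, the graph of Theorem~\ref{thm:main} is in
${\cal A}({\cal P})$ and is not perfectly contractile. \qed

If we ask nothing of the complement, there are small counterexamples. For
$n\ge3$, define a graph $\Gamma_n$ as follows. For each
$i\in\mathbb{Z}_n$ take two sets
$$W_i=\{a_i,a'_i,x_i\},\qquad E_i=\{c_i,c'_i,b_i,b'_i,d_i\},$$
with the hole $a_ic_ib_ib'_ic'_ia'_i$ and the edges $d_ib_i$, $d_ib'_i$,
$d_ix_i$. For all $i\neq j$, add every edge between $W_i$ and
$W_j\cup E_j$. Finally, for each $j$, delete the two edges $x_{j+1}b'_j$
and $x_{j+2}b_j$. The graph $\Gamma_3$ has $24$ vertices.

\begin{theorem}\label{thm:small}
For every $n\ge3$, the graph $\Gamma_n$ is in ${\cal A}'$ and has no even
pair, and all its proper induced subgraphs are perfectly contractile.
\end{theorem}

Membership in ${\cal A}'$ can be tested in polynomial time \cite{MTalg},
so Conjecture~\ref{conj:er} would have given a polynomial-time
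recognition algorithm for perfectly contractile graphs. Unless
$\mathrm{P}=\mathrm{NP}$, no corrected version of it can do so.

\begin{theorem}\label{thm:hard}
It is coNP-hard to decide whether a graph is perfectly contractile, and
to decide whether it is strict quasi-parity, even for graphs in
${\cal A}'$.
\end{theorem}

Our starting point is the role of prism corners in \cite{MT,CMSS}. In a
graph of ${\cal A}$, every neighbourhood that is not a clique contains an
even pair \cite{MT}, but this fails for a vertex in a triangle of an even
prism. We make several such neighbourhoods complete to each other, and
use the vertices of each to destroy the even pairs of the other prisms.
Section~\ref{sec:lem} describes this construction and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:more} proves Theorems~\ref{thm:small}
and~\ref{thm:hard}, and treats the conjectures of Hougardy and of Maffray
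and Thomas.

We say that $u$ \emph{sees} $v$ if they are adjacent, and \emph{misses}
$v$ otherwise. We write $N(v)$ for the neighbourhood of $v$ and $N[v]$
for $N(v)\cup\{v\}$. Two disjoint sets are \emph{complete}
(resp.~\emph{anticomplete}) to each other if all (resp.~none) of the
possible edges between them are present. We identify vertex sets with the
subgraphs they induce. A \emph{join} is a graph whose complement is
disconnected. An \emph{odd path} is a chordless path of odd length.

\section{Some technical lemmas}\label{sec:lem}

Let ${\cal F}$ be the family of odd holes, antiholes of length at least
$5$, and prisms. Cutsets that are joins are Chv\'atal's skew cutsets
\cite{Chv}. The first lemma is standard.

\begin{lemma}\label{lem:F}
Let $F$ be a member of ${\cal F}$ or the complement of one. Then:
\begin{enumerate}
\item[(a)] $F$ and $\overline{F}$ are $2$-connected; in particular,
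neither $F$ nor any $F\setminus v$ is a join;
\item[(b)] no cutset of $F$ is a join;
\item[(c)] no cutset and no neighbourhood in $F$ is a clique, and no two
non-adjacent vertices $u,v$ satisfy $N(u)\subseteq N(v)$.
\end{enumerate}
\end{lemma}
\emph{Proof.} If $S$ is a cutset of $F$ and a join, then $V(F)\setminus S$
is a cutset of $\overline{F}$ and a join in $\overline{F}$. So for (a)
and (b) we may assume that $F$ is a hole of length at least $5$ or a
prism. Such a graph is $2$-connected. Let $S\subseteq V(F)$ be a join. In
a hole, $S$ is a path on two or three vertices. In a prism, either $S$ is
a hole formed by two of the three paths, both of length $1$, or
$v\in S\subseteq N[v]$ for some $v$. In the former case $F\setminus S$ is
the third path. In the latter, $F\setminus N[v]$ is connected and every
neighbour of $v$ has a neighbour in it. In all cases $F\setminus S$ is
connected and has at least two vertices. This proves (a) and (b).

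By (a), every vertex has at least two neighbours and two non-neighbours.
So a neighbourhood that is a clique is a cutset, and a clique cutset
contradicts (a) or (b). If $u$ misses $v$ and $N(u)\subseteq N(v)$, then
$N(u)\cup\{v\}$ contradicts (b). \qed

Fix an even prism $K$, with triangles $taa'$ and $dbb'$ and paths
$t\cdots d$, $R=a\cdots b$ and $R'=a'\cdots b'$. Let $x$ be the neighbour
of $t$ on the first path. The \emph{tail} of $K$ is
$K\setminus\{t,a,a',x\}$. It has at least five vertices, it contains no
hole, and none of its vertices sees both $a$ and $a'$.

To build a \emph{block}, take one or more disjoint copies of
$K\setminus t$, identify all the copies of $a$, and identify all the
copies of $a'$. We also allow a copy of $x$ to be \emph{duplicated}, that
is, replaced by two non-adjacent vertices with the same neighbours. Every
vertex of a block has an \emph{original} in $K$. In a block $B_i$, let
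$a_i,a'_i$ be the vertices with originals $a,a'$, and let $X_i$ be the
set of vertices with original $x$. Put $W_i=\{a_i,a'_i\}\cup X_i$, and
let $E_i=B_i\setminus W_i$ be the union of the tails.

A \emph{$K$-assembly} is a graph whose vertex set is partitioned into at
least two induced blocks $B_i$ such that, for all $i\ne j$:
\begin{enumerate}
\item[(A1)] $W_i$ is complete to $W_j$, and $E_i$ is anticomplete to
$E_j$;
\item[(A2)] $\{a_i,a'_i\}$ is complete to $E_j$, and at most one vertex
of $E_j$ is not complete to $X_i$.
\end{enumerate}
We put $W=\bigcup_iW_i$, $E=\bigcup_iE_i$ and $U_i=E\setminus E_i$. A
vertex $y\in X_i$ \emph{guards} a vertex $e\in E_j$, where $j\neq i$, if
$y$ misses $e$. In that case $y$ sees all other vertices of $B_j$. Note
that some vertex of $U_i$ is complete to $W_i$, and it extends any copy
of $K\setminus t$ in $B_i$ to an induced copy of $K$.

\begin{lemma}\label{lem:class}
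Every member of ${\cal F}$ contained in a $K$-assembly is isomorphic to
$K$. In particular, every $K$-assembly is in ${\cal A}'$.
\end{lemma}
\emph{Proof.} Let $F\in{\cal F}$ be an induced subgraph of a
$K$-assembly. We first claim that:
\begin{equation}\label{eq:one}
\mbox{$F\subseteq W_i\cup E$ for some $i$.}
\end{equation}
If $F$ meets two of the sets $W_i$ and two of the sets $E_j$, then
$F\cap W$ is a cutset of $F$ and a join, contrary to
Lemma~\ref{lem:F}(b). So we may assume that $F\subseteq W\cup E_j$ and
that $F$ meets $W_i$ for some $i\neq j$. Choose $e\in E_j$ such that
$W_i$ is complete to $E_j\setminus e$. Then $F\cap W_i$ is complete to
$F\setminus(W_i\cup\{e\})$. Since $F\setminus e$ is not a join, the
latter set is empty. Thus (\ref{eq:one}) holds.

Fix such an $i$, and put $S=F\cap W_i$. Since $E$ contains no hole,
$S\neq\emptyset$. Next:
\begin{equation}\label{eq:stable}
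\mbox{$F\cap U_i$ is a stable set.}
\end{equation}
Suppose that a component $C$ of $F\cap U_i$ has at least two vertices. It
lies in a single $E_j$, so all its vertices but at most one are complete
to $S$. Let $u\in C$ be complete to $S$. If $F\neq C\cup S$, then the
join $S\cup\{u\}$ separates $C\setminus u$ from $F\setminus(C\cup S)$. If
$F=C\cup S$, then $F$ is a join after deleting at most one vertex. Both
contradict Lemma~\ref{lem:F}, so (\ref{eq:stable}) holds.

Define $\pi:V(F)\to V(K)$ by sending each vertex of $B_i$ to its original
and each vertex of $U_i$ to $t$. By (\ref{eq:stable}), $\pi$ maps edges
to edges. As $K$ is $3$-colorable, so is $F$. Hence $F$ is not an
antihole of length at least $7$, and so it is an odd hole or a prism
(the antiholes of length $5$ and $6$ are of these types). We claim that:
\begin{equation}\label{eq:aa}
\mbox{$a_i,a'_i\in F$.}
\end{equation}
Suppose, by symmetry, that $a'_i\notin F$. If some vertex of $F$ is
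mapped into $R'$, choose one whose image is closest to $a'$ along $R'$.
It has at most one neighbour in $F$, or its only neighbours in $F$ are
the copies of $b$ and $d$ in its tail. This contradicts
Lemma~\ref{lem:F}. So $\pi$ maps $F$ into $K\setminus R'$, which is an
even hole. Then $F$ is bipartite, a contradiction. Thus (\ref{eq:aa})
holds.

No edge of a hole or a prism lies in two triangles, so (\ref{eq:aa})
gives $|F\cap U_i|\le1$. The clique $\{a_i,a'_i\}\cup(F\cap U_i)$ is not
a cutset of $F$. Hence the rest of $F$ lies in one tail together with the
one or two vertices of $X_i$ attached to that tail. If there are two,
they are not both in $F$, because their neighbourhoods in $F$ would
differ in at most one vertex and so be nested. Therefore $\pi$ is
injective.

If $F$ is an odd hole, it has no triangle, so $F\cap U_i=\emptyset$ and
$F$ is an induced subgraph of $K$. This is impossible. So $F$ is a prism,
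and $\pi$ maps it onto a subgraph of $K$ formed by two disjoint triangles
and three disjoint paths between them. The only such subgraph is $K$.
\qed

\begin{lemma}\label{lem:pairs}
In a $K$-assembly with no duplicated vertex, every even pair lies in a
single block $B_j$, meets $E_j$, and contains no guarded vertex.
\end{lemma}
\emph{Proof.} Let $p,q$ be non-adjacent vertices. We find an odd path
between them in each of the excluded cases.

\emph{Case 1: $p,q$ lie in different blocks.} By (A1) we may assume that
$q\in E_j$ and $p\in B_i$ with $i\neq j$. Choose $w\in\{a_j,a'_j\}$ that
misses $q$. If $p\in E_i$, choose $w'\in\{a_i,a'_i\}$ that misses $p$. If
$p\in W_i$, then $p\in X_i$ by (A2), and we put $w'=a_i$. In both cases
$pww'q$ is an odd path.

\emph{Case 2: $p,q\in W_j$.} For $z\in X_j$, work in the copy of
$K\setminus t$ that contains $z$. Let $Q(z)$ be the path
$z\cdots db\cdots a_j$ that follows $R$, and $Q'(z)$ the path
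$z\cdots db'\cdots a'_j$ that follows $R'$. Both have even length. So
$Q(z)\cup\{a'_j\}$ and $Q'(z)\cup\{a_j\}$ are odd paths from $z$ to
$a'_j$ and to $a_j$. Distinct vertices $z,z'\in X_j$ belong to different
copies, and $Q(z)\cup Q'(z')$ is an odd path between them.

\emph{Case 3: $p\in B_j$, and $q\in E_j$ is guarded by a vertex $y$.} The
vertex $q$ has two non-adjacent neighbours in $B_j$. Every hole of $B_j$
lies in one copy of $K\setminus t$, so it has length at least $6$. Hence
$p$ misses one of these two neighbours, say $q'$. Then $pyq'q$ is an odd
path. \qed

Let $K_0$ be the even prism on nine vertices, with paths $txd$, $acb$ and
$a'c'b'$. A \emph{small assembly} is a $K_0$-assembly in which each block
has just one tail, so that $E_i=\{c_i,c'_i,b_i,b'_i,d_i\}$ and
$|X_i|\le2$. It is a \emph{core} if no vertex is duplicated and all the
vertices $b_i,b'_i$ are guarded.

\begin{lemma}\label{lem:core}
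A core has no even pair.
\end{lemma}
\emph{Proof.} By Lemma~\ref{lem:pairs}, an even pair lies in a block,
meets its tail, and avoids the copies of $b$ and $b'$. Up to the symmetry
that exchanges $R$ and $R'$, its originals form one of the pairs
$$\{x,c\},\quad\{a,d\},\quad\{c,c'\},\quad\{a,c'\},\quad\{c,d\}.$$
The block extends to an induced copy of $K_0$, where these pairs are
joined by the odd paths
$$xtac,\quad atxd,\quad caa'c',\quad atxdb'c',\quad caa'c'b'd.$$
This is a contradiction. \qed

Since $\Gamma_n$ is a core, Lemmas~\ref{lem:class} and~\ref{lem:core}
already disprove Conjecture~\ref{conj:er}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $K$ be an even prism. We use blocks made of two copies of
$K\setminus t$, with no duplication, and write $X_i=\{x_i,y_i\}$. Put
$m=2(|V(K)|-4)\ge10$, so that $|E_i|=m$. Take one block for each
$j\in\mathbb{Z}_{m+1}$, and write $E_j=\{e_{j,1},\ldots,e_{j,m}\}$. Let
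$G$ be the $K$-assembly in which $y_{j+k}$ guards $e_{j,k}$, for all $j$
and all $1\le k\le m$, and there is no other guarding. Condition (A2)
holds because the indices $j+1,\ldots,j+m$ are distinct and different
from $j$.

By Lemma~\ref{lem:class}, $G\in{\cal A}'$ and every prism in $G$ is
isomorphic to $K$. Every vertex of $E$ is guarded, so $G$ has no even
pair by Lemma~\ref{lem:pairs}.

It remains to consider $\overline{G}$. It is enough to show that every
edge $uv$ of $G$ is the middle edge of a chordless path $puvq$ of $G$,
for then $uqpv$ is an odd path of $\overline{G}$. Every edge of $K$ lies
in a hole of length at least $6$. So the property holds for each edge of
$G$ that lies in an induced copy of $K$, and in particular for each edge
within a block. Two kinds of edges remain.

{\bf Case 1:} \emph{$u\in U_i$ and $v\in W_i$.} The vertex $u$ sees
$a_i,a'_i$ and $x_i$. If $v\neq y_i$, then $u$ forms an induced copy of
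$K$ with the copy of $K\setminus t$ that contains $x_i$. If $v=y_i$, it
does so with the copy that contains $y_i$. Either way this copy of $K$
contains the edge $uv$.

{\bf Case 2:} \emph{$u\in W_i$ and $v\in W_j$, with $i\neq j$.} In $E_j$,
the vertex $u$ misses at most one vertex and $v$ sees at most two. So
some $p\in E_j$ sees $u$ and misses $v$. Likewise some $q\in E_i$ sees
$v$ and misses $u$. Then $puvq$ is chordless.

This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Some consequences}\label{sec:more}

\subsubsection*{Minimal counterexamples}

A \emph{core of} a small assembly $G$ is a core obtained from $G$ by
deleting some blocks, possibly none, and one vertex of each remaining
duplicated pair. Inside $G$, these are the only obstructions to
contraction.

\begin{lemma}\label{lem:contract}
An induced subgraph of a small assembly $G$ that includes no core of $G$
is even-contractile, and hence perfectly contractile.
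\end{lemma}
\emph{Proof.} We prove a more general statement, suited to induction.
Let $H$ be a graph partitioned into possibly empty sets $W_i,E_i$ that
satisfy (A1). Define $B_i$, $W$ and $U_i$ as before. Suppose that each
index $i$ has been declared \emph{closed} or \emph{open}, so that:
\begin{itemize}
\item if $i$ is closed, then $W_i$ is a clique complete to $U_i$, and
$B_i\in{\cal A}$;
\item if $i$ is open, then $B_i$, with its partition and vertex names, is
an induced subgraph of a block of a small assembly, and the vertices
present satisfy (A2) for $i$ and every $j\neq i$.
\end{itemize}
Call $i$ \emph{full} if it is open, $X_i\ne\emptyset$, and
$a_i,a'_i,c_i,c'_i,b_i,b'_i,d_i$ are all present. Assume that:
\begin{quote}
$(*)$ there is no non-empty set $J$ of full indices, with a chosen vertex
in $X_j$ for each $j\in J$, such that all $b_j,b'_j$ $(j\in J)$ are
guarded by chosen vertices.
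\end{quote}
The subgraph in the lemma is such a graph, with all indices open. We show
that $H$ is even-contractile, by induction on the number of vertices plus
the number of open indices.

We use two simple facts. First, if $p$ misses $q$ and
$N(p)\subseteq N(q)$, then $\{p,q\}$ is an even pair and its contraction
amounts to deleting $p$. Second, a graph with no odd hole and at most one
triangle is in ${\cal A}$. Note also that deleting a vertex or closing an
index preserves $(*)$.

\emph{Case 1: All indices are closed.} Then $W$ is a clique. Suppose that
$H$ contains some $F\in{\cal F}$. By Lemma~\ref{lem:F}(c),
$F\subseteq W\cup E_j$ for some $j$. A vertex of
$F\cap(W\setminus W_j)$ would see all other vertices of $F$, so
$F\subseteq B_j$, a contradiction. Thus $H\in{\cal A}$, and
Theorem~\ref{thm:mt} applies.

\emph{Case 2: $X_i=\{y,y'\}$ for some open $i$.} Consider a chordless
path $yuw\cdots vy'$ of length at least $3$, where possibly $w=v$. It
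contains no common neighbour of $y$ and $y'$. So $u,v\in U_i$, the vertex
$u$ misses $y'$, and $v$ misses $y$. Say $u\in E_j$. By (A2), every
vertex of $E_j\setminus u$ sees $y$, and so does every vertex of
$W\setminus W_i$. As $w$ sees $u$ and misses $y$, we get
$w\in\{a_i,a'_i\}$. Hence $w$ sees $v$, and the path has length $4$. So
$\{y,y'\}$ is an even pair. The contracted vertex guards only vertices
that $y$ guarded, so all hypotheses are preserved and induction applies.

From now on, $X_i\subseteq\{x_i\}$ for every open $i$. We claim that:
\begin{quote}
$(**)$ if $i$ is open, $a_i$ is present, and $q\in B_i$ misses $a_i$ and
is complete to $W\setminus W_i$, then every chordless path $P$ from $a_i$
to $q$ of length at least $3$ is a copy of a chordless path of $K_0$,
with all vertices but the copy of $t$ in $B_i$.
\end{quote}
Indeed, the vertices of $W\setminus W_i$ see both ends of $P$, so they
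are not on $P$. The vertices of $U_i$ see $a_i$, so only the second
vertex $u$ of $P$ can be in $U_i$. If it is, then the third vertex is in
$W_i$ and misses $a_i$, so it is $x_i$. Then $u$ is complete to $W_i$ and
plays the role of $t$. This proves $(**)$, and the same holds for $a'_i$.

\emph{Case 3: Some open index $i$ is not full.} If $X_i=\emptyset$, or if
$W_i=\{x_i\}$ and $x_i$ guards no vertex, we may declare $i$ closed. If
$W_i=\{x_i\}$ and $x_i$ guards a vertex $e$, then $N(e)\subseteq N(x_i)$,
and we contract this pair, that is, delete $e$. In both situations
induction applies.

So assume, by symmetry, that $x_i$ and $a_i$ are present. The only odd
path of $K_0$ from $a$ to $x$ is $aa'c'b'dx$. By $(**)$, either
$\{a_i,x_i\}$ is an even pair or $a'_i,c'_i,b'_i,d_i$ are all present. In
the latter case $b_i$ or $c_i$ is absent, as $i$ is not full, and so
$\{a'_i,x_i\}$ is an even pair. By symmetry we may assume that
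$\{a_i,x_i\}$ is an even pair. Contract it to a vertex $z$, placed in
$W_i$. Now $W_i\subseteq\{z,a'_i\}$ is a clique complete to everything
outside $B_i$. The new $B_i$ has at most one triangle, and its only
possible holes are $zc_ib_id_i$, $zc_ib_ib'_ic'_ia'_i$ and
$za'_ic'_ib'_id_i$. The last is absent because the pair was even. So
$B_i\in{\cal A}$. We close $i$ and apply induction.

\emph{Case 4: There is an open index, and all open indices are full.}
Apply $(*)$ to the set of all open indices. Up to symmetry, there is an
open $i$ such that $b_i$ is not guarded, so $b_i$ is complete to
$W\setminus W_i$. The chordless paths of $K_0$ from $a$ to $b$ are $acb$,
$aa'c'b'b$ and $atxdb$. By $(**)$, $\{a_i,b_i\}$ is an even pair.
Contract it to a vertex $z$, placed in $W_i$. Then $z$ sees $d_i$ and
everything outside $B_i$, and misses $x_i$. So $N(x_i)\subseteq N(z)$,
and a second contraction deletes $x_i$. Now $W_i=\{z,a'_i\}$ is a clique
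complete to everything outside $B_i$. The new $B_i$ has one triangle,
$zb'_id_i$, and one hole, $za'_ic'_ib'_i$, so it is in ${\cal A}$. We
close $i$ and apply induction. \qed

\noindent\emph{Proof of Theorem~\ref{thm:small}.} We have seen that
$\Gamma_n\in{\cal A}'$ and that it has no even pair. The only guard of
$b'_j$ is $x_{j+1}$. So a core of $\Gamma_n$ that includes $B_j$ also
includes $B_{j+1}$, and hence is all of $\Gamma_n$. By
Lemma~\ref{lem:contract}, every proper induced subgraph is perfectly
contractile. \qed

Hougardy conjectured (see \cite{survey}) that every minimal graph that is
not strict quasi-parity is an odd hole, an antihole, or the line graph of
a bipartite graph. By Theorem~\ref{thm:small}, each $\Gamma_n$ is such a
minimal graph. It contains the claw $\{a_0,c_1,c'_1,d_1\}$, so it is not
a hole, an antihole or a line graph. Hence Hougardy's conjecture is
false.

\subsubsection*{Complexity}

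\emph{Proof of Theorem~\ref{thm:hard}.} Let $\varphi$ be a formula in
conjunctive normal form, with variables $v_1,\ldots,v_r$ and clauses
$C_1,\ldots,C_s$, where $r,s\ge1$. We build a small assembly $G_\varphi$
with blocks indexed by $0,1,\ldots,r+s$, taken modulo $r+s+1$. For
$1\le i\le r$ we put $X_i=\{x_i^+,x_i^-\}$, and the other sets $X_i$ are
singletons. The guards are exactly the following:
\begin{itemize}
\item for every $j$, all vertices of $X_{j+1}$ guard $b'_j$;
\item for $0\le j\le r$, all vertices of $X_{j+2}$ guard $b_j$;
\item for $1\le k\le s$, the vertex $b_{r+k}$ is guarded by $x_i^+$ when
$v_i$ is a literal of $C_k$, and by $x_i^-$ when $\neg v_i$ is.
\end{itemize}
The index $r+k+1$ is never that of a variable. So for each $j$, the
guards of $b_j$ and those of $b'_j$ lie in different blocks, none of
which is $B_j$, and (A2) holds. By Lemma~\ref{lem:class},
$G_\varphi\in{\cal A}'$.

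By the first rule, a core of $G_\varphi$ meets every block. It keeps
exactly one of $x_i^+,x_i^-$ for each variable, which defines a truth
assignment. Whatever this choice, all $b'_j$ and all $b_j$ with $j\le r$
remain guarded, while $b_{r+k}$ remains guarded if and only if $C_k$ is
satisfied. So $G_\varphi$ has a core if and only if $\varphi$ is
satisfiable. If $\varphi$ is satisfiable, $G_\varphi$ is not strict
quasi-parity, by Lemma~\ref{lem:core}. Otherwise $G_\varphi$ is perfectly
contractile, by Lemma~\ref{lem:contract}. Since perfectly contractile
graphs are strict quasi-parity, both claims follow. \qed

\subsubsection*{Bipartisan graphs}

The \emph{double-diamond} consists of two copies of $K_4\setminus e$,
with each vertex joined to its copy. A graph is \emph{bipartisan} if
neither it nor its complement contains an odd hole, a prism on at least
seven vertices, the double-diamond, or the line graph
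$L(K_{3,3}\setminus e)$. Maffray and Thomas conjectured that bipartisan
graphs are quasi-parity (see \cite{BMT}). A self-complementary variant of
our construction refutes this.

\begin{theorem}
There is a self-complementary bipartisan graph on $144$ vertices with no
even pair.
\end{theorem}
\emph{Proof.} For $i\in\mathbb{Z}_{12}$, let
$E_i=e_{i,1}\cdots e_{i,6}$ be a hole, and let
$W_i=\{w_{i,1},\ldots,w_{i,6}\}$ be the complement of the hole
$w_{i,1}\cdots w_{i,6}$. Impose (A1), and put $W=\bigcup_iW_i$. For
$1\le k\le6$:
\begin{itemize}
\item if $j=i+k$, call $(i,j)$ \emph{sparse}, and let $w_{i,k}e_{j,1}$ be
the only edge between $W_i$ and $E_j$;
\item if $j=i+6+k$, call $(i,j)$ \emph{dense}, and let $w_{i,1}e_{j,k}$
be the only non-edge between $W_i$ and $E_j$.
\end{itemize}
Call this graph $G$. The map $e_{j,k}\mapsto w_{-j,k}$,
$w_{i,k}\mapsto e_{-i-6,k}$ is an isomorphism from $\overline{G}$ to $G$.

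We first find an odd path between any two non-adjacent vertices $p,q$. If
both are in $W$, they lie in one $W_i$, where a path of length $3$ joins
them. So let $q\in E_j$. There is a unique dense pair $(i,j)$ such that
$y=w_{i,1}$ misses $q$.
\begin{itemize}
\item If $p\in E_j$, or $p\in W_l$ with $(l,j)$ sparse, then $p$ misses a
neighbour $q'$ of $q$ in $E_j$. Take $pyq'q$.
\item If $p\in W_l$ with $(l,j)$ dense, then $p=y$. Choose a
non-neighbour $w\in W_i$ of $y$ and a non-neighbour $e\in E_j$ of $q$.
Take $yewq$.
\item If $p\in E_h$ with $h\ne j$, there is an $l$ with $(l,h)$ dense and
$(l,j)$ sparse, and some $w\in W_l$ sees $p$ and misses $q$.
Symmetrically, some $w'\in W_{l'}$ with $l'\neq l$ sees $q$ and misses
$p$. Take $pww'q$.
\end{itemize}

Now suppose that $G$ contains a graph $F$ such that $F$ or $\overline{F}$
is one of those excluded from bipartisan graphs. The double-diamond and
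$L(K_{3,3}\setminus e)$ are $2$-connected and self-complementary. So in
all cases $F$ and $\overline{F}$ are $2$-connected. Moreover $F$ is not
contained in any $W_i$ or $E_j$.

Suppose that $F\subseteq W\cup E_j$. If $F$ meets a set $W_i$ with
$(i,j)$ dense, let $e\in E_j$ be the vertex that misses $w_{i,1}$. As
$F\setminus e$ is not a join, $F\subseteq W_i\cup\{e\}$. Then $e\in F$
has at most one non-neighbour in $F$, which is impossible. Otherwise,
$e=e_{j,1}$ is the only vertex of $E_j$ that can have a neighbour in
$F\cap W$. As $F$ is $2$-connected, $F\setminus e\subseteq W$, and as
$F\setminus e$ is not a join, it lies in a single $W_i$. Then $e\in F$
has at most one neighbour in $F$, which is also impossible.

So $F$ meets two of the sets $E_j$. By complementation, it also meets two
of the sets $W_i$. Thus $S=F\cap W$ is a cutset of $F$ and a join. By
Lemma~\ref{lem:F}(b), $F$ is the double-diamond or
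$L(K_{3,3}\setminus e)$. Each of these has four vertices of degree $3$
and four of degree $4$. In each, one checks for a vertex $v$ of either
degree that $F\setminus N[v]$ is connected and that every neighbour of
$v$ has a neighbour in it. Hence no vertex of $S$ sees all the rest of
$S$ and, by complementation, no vertex is isolated in $F\setminus S$. It
follows that $S$ is a hole of length $4$ and that $F\setminus S$ consists
of two disjoint edges.

As $F$ has $14$ edges, eight of them leave $S$, so $S$ is the set of
vertices of degree $4$. In both graphs, two non-adjacent vertices of
degree $4$ are the ends of a chordless path of length $3$ whose interior
vertices have degree $3$. The ends of this path lie in one $W_i$ and its
interior lies in one $E_j$. This gives two edges and two non-edges
between $W_i$ and $E_j$, a contradiction. \qed

\begin{thebibliography}{99}
\small

\bibitem{ACT} T.~Abrishami, M.~Chudnovsky, Y.~Tang. Even pairs in Berge
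graphs with no balanced skew-partitions. arXiv:2305.00532.

\bibitem{Ber} M.E.~Bertschi. Perfectly contractile graphs.
\emph{J. Combin. Theory Ser. B} 50 (1990), 222--230.

\bibitem{BMT} M.~Burlet, F.~Maffray, N.~Trotignon. Odd pairs of cliques.
In \emph{Graph Theory in Paris}, Birkh\"auser, 2007. arXiv:1309.0449.

\bibitem{CMSS} M.~Chudnovsky, F.~Maffray, P.~Seymour, S.~Spirkl. Even
pairs and prism corners in square-free Berge graphs.
\emph{J. Combin. Theory Ser. B} 131 (2018), 12--39.

\bibitem{CRST} M.~Chudnovsky, N.~Robertson, P.~Seymour, R.~Thomas. The
strong perfect graph theorem. \emph{Ann. of Math.} 164 (2006), 51--229.

\bibitem{Chv} V.~Chv\'atal. Star-cutsets and perfect graphs.
\emph{J. Combin. Theory Ser. B} 39 (1985), 189--199.

\bibitem{survey} H.~Everett, C.M.H.~de Figueiredo, C.~Linhares Sales,
F.~Maffray, O.~Porto, B.A.~Reed. Even pairs. In \emph{Perfect Graphs},
J.L.~Ram\'{\i}rez-Alfons\'{\i}n and B.A.~Reed, eds., Wiley, 2001, 67--92.

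\bibitem{FU} J.~Fonlupt, J.P.~Uhry. Transformations which preserve
perfectness and $h$-perfectness of graphs. \emph{Ann. Discrete Math.} 16
(1982), 83--95.

\bibitem{LMR} C.~Linhares Sales, F.~Maffray, B.A.~Reed. On planar
perfectly contractile graphs. \emph{Graphs Combin.} 13 (1997), 167--187.

\bibitem{Maf} F.~Maffray. Even pairs in square-free Berge graphs with no
odd prism. arXiv:1502.03695.

\bibitem{MTalg} F.~Maffray, N.~Trotignon. Algorithms for perfectly
contractile graphs. \emph{SIAM J. Discrete Math.} 19 (2005), 553--574.
arXiv:1309.0435.

\bibitem{MT} F.~Maffray, N.~Trotignon. A class of perfectly contractile
graphs. \emph{J. Combin. Theory Ser. B} 96 (2006), 1--19.
arXiv:1309.0438.

\bibitem{Mey} H.~Meyniel. A new property of critical imperfect graphs and
some consequences. \emph{European J. Combin.} 8 (1987), 313--316.

\end{thebibliography}

\end{document}
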